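\documentclass[reprint,aps,prl,floatfix]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}

\begin{document}

\title{Proof of a continuous time crystal and its slow Liouvillian spectrum
in a Rydberg-interacting Dicke system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Continuous time crystals with local dissipation are usually identified from mean-field limit cycles and finite-size numerics. We prove that the Rydberg-interacting open Dicke model has such a phase, for every coupling above the superradiant threshold, when local decay is sufficiently weak and the attraction sufficiently strong. For $N$ atoms we determine all permutation-invariant Liouvillian modes with damping of order $1/N$. Their eigenvalues are simple and equal $ik(\omega+\omega_1/N)-k^2D/N+o(1/N)$, where $k$ is an integer and $D>0$ is an integral over the cycle. The steady state spreads uniformly in phase over the cycle, the variance of the inversion grows as $N^2$, and stationary correlations become periodic as $N\to\infty$. The proof retains the quantized cavity and uses neither a cumulant closure nor a continuous internal symmetry.
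\end{abstract}

\maketitle

\paragraph{Introduction.}
An open many-body system with a time-independent generator can oscillate indefinitely in the thermodynamic limit~\cite{Iemini}. Such continuous time crystals (CTCs) have been observed in optical cavities and Rydberg gases~\cite{Kong,Wu}. Zhou, Chen, and Yuan combined these settings in an interacting Dicke model with local decay~\cite{Zhou}. They found mean-field limit cycles (LCs) numerically, and inferred a CTC from finite-size fits to a Liouvillian damping rate and to the steady-state fluctuations. The evidence in related locally dissipative models is also numerical or semiclassical~\cite{Russo,Wang,Yang,Khasseh}.

Existing theory does not settle whether these extrapolations hold. Mean-field theorems take $N\to\infty$ at fixed time~\cite{HeppLieb,Carollo}, and rigorous quantum Hopf bifurcations concern the limiting nonlinear equation~\cite{Fagnola}. Neither controls the finite-$N$ steady state. Exact dynamical symmetries give provable CTCs in specially structured models~\cite{Buca,Ogami}. For a collectively damped spin, Tindall constructed approximate eigenmodes with $O(1/N)$ residuals and checked the convergence of exact eigenvalues numerically~\cite{Tindall}. For isolated LCs, classical phase diffusion~\cite{Gaspard,Giacomin} suggests a parabolic branch of eigenvalues, which semiclassical arguments and numerics support~\cite{Kato,Dutta,Chen}. A Liouvillian is not normal, however, so an approximate eigenmode need not lie near a true one.

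In this Letter, we prove that the model of Ref.~\cite{Zhou} is a CTC on an open set of parameters. We also obtain its complete slow spectrum in the permutation-invariant sector, its steady state, and its correlations up to times of order $N$. To our knowledge, this is the first proof of the parabolic law for a locally dissipative quantum many-body LC without a continuous internal symmetry. All proofs are in the Supplemental Material (SM) below.

\paragraph{Model.}
The Hamiltonian and master equation are~\cite{Zhou}
\begin{align}
H={}&\omega_ca^\dagger a+\omega_a\sum_in_i
+\frac{\lambda}{\sqrt N}(a+a^\dagger)\sum_i\sigma_i^x\nonumber\\
&+\frac{V}{2(N-1)}\sum_{i\ne j}n_in_j,\\
\dot\rho={}&\cL\rho=-i[H,\rho]+2\kappa\mathcal D[a]\rho
+\gamma\sum_i\mathcal D[\sigma_i^-]\rho .
\end{align}
Here $n_i=(1+\sigma_i^z)/2$, $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$, and $\omega_a,\omega_c,\lambda,\kappa,\gamma>0$. With $\bm S=\frac12\sum_i\bm\sigma_i$, the collective observables are
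\begin{equation}
X=\Big(\frac{a+a^\dagger}{\sqrt N},\ \frac{a-a^\dagger}{i\sqrt N},\ \frac{2\bm S}{N}\Big).
\end{equation}
We impose no photon cutoff. Eigenvalues refer to the space $\mathfrak B$ of permutation-invariant operators with finite norm $\|\rho\|_w=\|w^{1/2}\rho w^{1/2}\|_1$, where $w=1+a^\dagger a/N$. This is the span of the permutation-invariant states with finite mean photon number. It contains all values of the total spin.

\paragraph{Mean-field phase diagram.}
The classical counterpart of $X$ is $m=(q,p,\bm s)$, with $\bm s=(x,y,z)$. It obeys $\dot m=b(m)$, that is,
\begin{equation}
\begin{aligned}
\dot q&=-\kappa q+\omega_cp,\qquad
\dot p=-\kappa p-\omega_cq-2\lambda x,\\
\dot x&=-\Delta y-\tfrac\gamma2x,\qquad
\dot y=\Delta x-2\lambda qz-\tfrac\gamma2y,\\
\dot z&=2\lambda qy-\gamma(1+z),
\end{aligned}
\label{eq:mf}
\end{equation}
where $\Delta=\omega_a+Vn$ and $n=(1+z)/2$. We parametrize an LC $\cC$ of frequency $\omega$ as $m(\theta)$, with $\dot\theta=\omega$. For a function $f$ we write $f(m(\theta))=\sum_kf_ke^{ik\theta}$.

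A stable LC does not by itself determine the quantum steady state, which could select another attractor. We therefore need a global property. A point is chain recurrent if the flow returns to it when arbitrarily small jumps are allowed.

\emph{Condition} (H): The chain-recurrent set of Eq.~\eqref{eq:mf} consists of one exponentially stable LC and finitely many unstable hyperbolic fixed points. On the LC, the cavity field has a nonzero fundamental harmonic, $q_1\neq0$.

\begin{theorem}\label{th:mf}
Fix $\omega_a,\omega_c,\kappa$, and $\lambda^2>\lambda_\downarrow^2=\omega_a(\kappa^2+\omega_c^2)/4\omega_c$. There is $\gamma_0>0$, and for each $\gamma\in(0,\gamma_0)$ a finite $V_0(\gamma)$, such that \textup{(H)} holds for all $V<-V_0(\gamma)$. It persists under small changes of all parameters. As $V\to-\infty$ and then $\gamma\to0$, the LC satisfies
\begin{equation}
\omega\sim|V|n\sim2\,(\kappa\omega_c\lambda^2/\gamma)^{1/3}.
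\label{eq:freq}
\end{equation}
\end{theorem}

The attraction makes $\Delta$ negative, and the counter-rotating coupling then amplifies the spin precession. This is the gain mechanism of counter-lasing~\cite{Kirton}, here switched on by the interaction. The gain rate falls as $8\kappa\omega_c\lambda^2/|\Delta|^3$ at large $|\Delta|$, and balancing it against $\gamma$ gives Eq.~\eqref{eq:freq}. The detuning is negative on the whole orbit, as on the re-entrant LCs of Ref.~\cite{Zhou}.

\paragraph{Continuous time-crystal dynamics.}
From now on all parameters are fixed and $N\to\infty$. Near $\cC$, the phase extends to the smooth asymptotic phase $\theta(m)$, which obeys $b\cdot\nabla\theta=\omega$~\cite{Guck}. Define
\begin{equation}
\begin{gathered}
D=\frac12\int_0^{2\pi}\frac{d\theta}{2\pi}\,
(\nabla\theta\cdot\mathsf N\nabla\theta)\big|_{m(\theta)},\\
\mathsf N=2\kappa\begin{pmatrix}1&0\\0&1\end{pmatrix}\oplus
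\gamma\begin{pmatrix}1&0&x\\0&1&y\\x&y&2(1+z)\end{pmatrix}.
\end{gathered}
\label{eq:D}
\end{equation}
The two blocks describe the noise of cavity loss and of local decay. Both are positive definite on $\cC$, so $D>0$. Let
\begin{equation}
\Lambda_k^0=ik\Big(\omega+\frac{\omega_1}{N}\Big)-\frac{k^2D}{N},
\end{equation}
where the real constant $\omega_1$ is another cycle average, defined in Sec.~S3 of the SM.

\begin{theorem}\label{th:spec}
Assume \textup{(H)}. For each fixed $k\in\mathbb Z$ and all large $N$, $\cL$ has an algebraically simple eigenvalue
\begin{equation}
\Lambda_k=\Lambda_k^0+o(1/N),\qquad\Lambda_0=0.
\end{equation}
For each fixed $M$ and all large $N$, every eigenvalue with $\operatorname{Re}\Lambda\ge-M/N$ is one of the $\Lambda_k$ with $k^2\le M/D+1$.
\end{theorem}

The smallest nonzero damping rate therefore obeys $N\Gamma_{\rm osc}\to D$. This fixes both the exponent and the prefactor of the gap closing. The second statement places no restriction on $\operatorname{Im}\Lambda$, so it also excludes slow modes whose frequency grows with $N$.

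To describe observables, let $Y\in\mathbb R^5$ be the unbiased estimate of $X$ obtained by heterodyning the cavity and making a tetrahedral measurement on each atom. Define $\Op(f)$ by $\Tr[\rho\Op(f)]=\langle f(Y)\rangle_\rho$. For example, $\Op(z)=2S_z/N$, $\Op(q+ip)=2a/\sqrt N$, and $\Op(q^2+p^2)=4(a^\dagger a+1)/N$.

\begin{theorem}\label{th:corr}
Assume \textup{(H)}. For large $N$ there is exactly one permutation-invariant steady state $\rho_{\rm ss}$. In this state the law of $Y$ converges to that of $m(\theta)$ with $\theta$ uniform, and
\begin{equation}
\lim_{N\to\infty}\frac{\operatorname{Var}_{\rm ss}(S_z)}{N^2}
=\frac14\sum_{k\ne0}|z_k|^2>0 .
\label{eq:var}
\end{equation}
For polynomials $f,g$ and any fixed $M$,
\begin{equation}
\Tr\!\big[\Op(f)\,e^{t\cL}(\Op(g)\rho_{\rm ss})\big]
=\sum_kf_kg_{-k}e^{\Lambda_k^0t}+o(1),
\label{eq:corr}
\end{equation}
uniformly for $0\le t\le MN$.
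\end{theorem}

Equation~\eqref{eq:var} proves the linear growth of $F^2=\operatorname{Var}(S_z)/N$ and gives its slope. At fixed $t$, Eq.~\eqref{eq:corr} yields
\begin{equation}
\lim_{N\to\infty}\frac{\langle S_z(t)S_z(0)\rangle_{\rm ss}}{N^2}
=\frac14\sum_k|z_k|^2e^{ik\omega t}.
\end{equation}
This function is periodic and nonconstant, which is the Watanabe--Oshikawa criterion in its open-system form~\cite{WO,Ogami}. By Theorem~\ref{th:mf}, these conclusions hold unconditionally on an open set of parameters.

The proof has four steps. First, the law of $Y$ obeys an exact equation with signed rates, from which we derive phase diffusion up to times of order $N$. Second, quantum noise empties the unstable fixed points, so time-averaged states come within $O(N^{-1/2})$ of $\cC$ in a time $o(N)$. Third, two states localized at the same phase become indistinguishable in trace norm. Fourth, a homodyne record of the cavity output decomposes any state near $\cC$ into such localized states. Together these steps make a frequency-filtered propagator close in norm to a rank-one operator, which produces a true eigenvalue.

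Equation~\eqref{eq:corr} also determines the optical signal. The line at $k\omega$ has half-width $k^2D/N$ to leading order. A unique LC is invariant under the Dicke parity, which reverses $(q,p,x,y)$. The field then contains only odd harmonics, while the inversion and photon number contain only even ones. An intensity-noise line at $2\omega$ is thus four times as wide as the field line at $\omega$.

Two extensions cover other regimes reported in Ref.~\cite{Zhou}. For states prepared near any exponentially stable LC, the $k$th harmonic evolves as $e^{\Lambda_k^0t}$ up to times of order $N$ (Lemma~\ref{lem:phase}). This needs no global assumption and applies when the normal state coexists with the LC. Moreover, the LC in (H) may be replaced by a parity pair of LCs with $q_0q_1\ne0$. Theorems~\ref{th:spec} and~\ref{th:corr} then hold for parity-even operators.

\paragraph{Conclusion.}
We have proved that a spin-$1/2$ ensemble with Rydberg interactions, cavity loss, and local decay has a CTC phase with coherence time asymptotic to $N/D$. Its slow spectrum and macroscopic correlations are fixed by the classical orbit and its response to the noise in Eq.~\eqref{eq:D}.

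The thresholds $\gamma_0$ and $V_0$ and the required size $N$ are not explicit. In particular, we have not verified (H) at the parameter values plotted in Ref.~\cite{Zhou}. Doing so is now a question about five ordinary differential equations. The irregular regimes and finite-range interactions remain open.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}\textbf{\large Supplemental Material}\end{center}

Positive constants $c,C$ may change from line to line and never depend on $N$. We write $\mathsf J$ for the Jacobian of $b$, $T_0=2\pi/\omega$, $A\circ B=(AB+BA)/2$, and $\mathsf A{:}\nabla^2=\sum_{\mu\nu}\mathsf A_{\mu\nu}\partial_\mu\partial_\nu$. A sequence of random variables is \emph{tight} if the mass outside a ball of radius $R$ tends to zero as $R\to\infty$, uniformly in $N$. Statements are proved for arbitrary sequences of states, which gives the uniformity used later.

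\section*{S1. Global mean-field dynamics}

Equation~\eqref{eq:mf} implies
\begin{equation}
\frac{d}{dt}(1-|\bm s|^2)=-\gamma(1-|\bm s|^2)+\gamma(1+z)^2 .
\end{equation}
Since the cavity is linearly damped, the flow on $\mathbb R^5$ has a compact global attractor, contained in $|\bm s|\le1$. On an LC we have $z\not\equiv-1$, and hence $|\bm s|<1$. In the Bloch ball, the spin block of $\mathsf N$ has determinant $\gamma^3[2(1+z)-x^2-y^2]\ge\gamma^3(1+z)^2$. Thus $\mathsf N>0$ there unless $z=-1$.

To prove Theorem~\ref{th:mf} we use four standard facts~\cite{Conley}.
\begin{enumerate}
\item[(a)] The components of the chain-recurrent set are compact, connected, invariant, and internally chain transitive (ICT). An ICT set cannot meet a level set of a function whose time derivative has one strict sign on their intersection.
\item[(b)] A Hausdorff limit of ICT sets of converging vector fields is ICT for the limit field.
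\item[(c)] If there are finitely many fixed points and some function decreases strictly along all other orbits, then every ICT set is a fixed point.
\item[(d)] A hyperbolic fixed point or cycle has a neighborhood in which, for all $C^1$-close fields, its continuation is the only compact invariant set.
\end{enumerate}

Put $V=-2/\varepsilon$ and $1+z=\varepsilon W$, and measure $q,p,x,y$ in units of $\sqrt\varepsilon$. With $\alpha=q+ip$, $h=2\lambda q$, and $\nu=W-\omega_a=-\Delta$, the equations become
\begin{equation}
\dot\alpha=-(\kappa+i\omega_c)\alpha-2i\lambda x,\quad
\dot x=\nu y-\tfrac\gamma2x,\quad
\dot y=-\nu x+h(1-\varepsilon W)-\tfrac\gamma2y,\quad
\dot W=hy-\gamma W .
\end{equation}
In particular $\ddot h+2\kappa\dot h+\Omega^2h=-4\lambda^2\omega_cx$, where $\Omega^2=\kappa^2+\omega_c^2$. At $\varepsilon=0$ the quantity $x^2+y^2-2W$ decays at rate $\gamma$, so the system reduces to the four-dimensional one with $W=(x^2+y^2)/2$. For every $\varepsilon\ge0$, the attractor lies in $x^2+y^2\le2W$. Constants in this section are independent of $\varepsilon$ and of $\gamma\le1$.

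\emph{Step 1: $W\le C/\gamma$ on the attractor.}
Let $\bar W$ be the maximum of $W$ on the attractor, and suppose it is large. There $x,y,h,\dot h=O(\bar W^{1/2})$ and $\dot W=O(\bar W)$. Where $W\ge\bar W/2$, the function $Z=W-hx/\nu$ satisfies $|Z-W|\le C$ and
\[
\dot Z=-\gamma W+\frac{\gamma hx}{2\nu}-\frac{\dot hx}{\nu}+\frac{hx\dot W}{\nu^2}=-\gamma W+O(1).
\]
If $\gamma\bar W$ exceeded a large constant, $Z$ would grow without bound along the backward orbit of a maximizing point. This contradicts compactness.

\emph{Step 2: the reduced system at $\varepsilon=\gamma=0$.}
Here
\[
\mathcal E=\omega_aW-\frac{W^2}{2}+hx+\frac{\dot h^2+\Omega^2h^2}{8\lambda^2\omega_c}
\qquad\text{obeys}\qquad
\dot{\mathcal E}=-\frac{\kappa\dot h^2}{2\lambda^2\omega_c}.
\]
If $\dot h$ vanishes on an interval, then $x$ is constant and $\nu y=0$, which forces a fixed point. So $\mathcal E$ decreases strictly on all other orbits. For $\lambda>\lambda_\downarrow$ the fixed points are the origin and the pair $\alpha=x=0$, $y=\pm\sqrt{2\omega_a}$. Their characteristic polynomials are, respectively,
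\[
(s^2+\omega_a^2)(s^2+2\kappa s+\Omega^2)-4\lambda^2\omega_c\omega_a,
\qquad
s^2(s^2+2\kappa s+\Omega^2)+8\lambda^2\omega_c\omega_a .
\]
Separating real and imaginary parts shows that neither has a root on the imaginary axis. The first is negative at $s=0$, and the second has no linear term, so neither has all its roots in the left half-plane. All three points are therefore hyperbolic and unstable. By (c), they are the only ICT sets.

\emph{Step 3: large amplitudes at $\varepsilon=0$.}
Write $x=\sqrt{2W}\sin\varphi$ and $y=\sqrt{2W}\cos\varphi$, so that $\dot\varphi=\nu-hx/2W$. For large $W$, let $\alpha_0(W,\varphi)=O(W^{-1/2})$ be the periodic solution of $\nu\partial_\varphi\alpha_0=-(\kappa+i\omega_c)\alpha_0-2i\lambda x$. Then
\[
h_0:=2\lambda\operatorname{Re}\alpha_0
=-4\lambda^2\omega_c\sqrt{2W}\,\operatorname{Im}\frac{e^{i\varphi}}{\Omega^2-\nu^2+2i\kappa\nu}=O(W^{-3/2}).
\]
With $g_*=8\kappa\omega_c\lambda^2$, the average of $h_0y$ over $\varphi$ is
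\[
\overline{h_0y}=\frac{g_*\nu W}{(\Omega^2-\nu^2)^2+4\kappa^2\nu^2}=\frac{g_*}{W^2}+O(W^{-3}).
\]
Let $S=O(W^{-2})$ be the mean-zero solution of $\nu\partial_\varphi S=h_0y-\overline{h_0y}$. Set $\eta=\alpha-\alpha_0$, $h_1=2\lambda\operatorname{Re}\eta$, and $I=W-S-h_1x/\nu$. Direct differentiation gives
\begin{align*}
\dot\eta&=-(\kappa+i\omega_c)\eta-\dot W\partial_W\alpha_0+\frac{hx}{2W}\partial_\varphi\alpha_0,\\
\dot I&=\overline{h_0y}-\gamma W+\frac{hx}{2W}\partial_\varphi S-\dot W\partial_WS
-\frac{\dot h_1x}{\nu}+\frac{\gamma h_1x}{2\nu}+\frac{h_1x\dot W}{\nu^2}.
\end{align*}
Hence, with $\eta$ bounded in the second line,
\begin{align}
\dot\eta&=-(\kappa+i\omega_c)\eta+O\big(|\eta|W^{-1}+W^{-5/2}+\gamma W^{-1/2}\big),\label{eq:eta}\\
\dot I&=g_*W^{-2}-\gamma W+O\big(|\eta|W^{-1/2}+W^{-3}+\gamma W^{-1}\big).\label{eq:I}
\end{align}
The remainders are polynomials in $\eta,\bar\eta$, and a $W$ derivative of any coefficient gains a factor $1/W$.

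Temporarily multiply $\alpha_0$ by a cutoff that switches on over $M_0\le W\le2M_0$. The remainder in Eq.~\eqref{eq:eta} is then at most $C|\eta|/M_0+C(M_0)$ everywhere. For large $M_0$, this gives $|\eta|,|\alpha|\le C$ on the attractor. Step~1 and Eq.~\eqref{eq:I} now give $|\dot I|\le C$ there. A large value of $W$ therefore changes by at most a factor of two during the preceding time $cW$. Integrating Eq.~\eqref{eq:eta} over that time, we obtain on the attractor
\begin{equation}
|\eta|\le C(W^{-5/2}+\gamma W^{-1/2}),\qquad
\dot I=\frac{g_*}{I^2}\big[1+O(I^{-1})\big]-\gamma I\big[1+O(I^{-1})\big].
\label{eq:slave}
\end{equation}
Let $W_*=(g_*/\gamma)^{1/3}$. Fix a small $r>0$ and then a large $M$. For small $\gamma$ we have $\dot I>0$ when $M\le I\le(1-r)W_*$, and $\dot I<0$ when $I\ge(1+r)W_*$. By (a), every ICT set lies either in a compact set independent of $\gamma$ or in the band $|I/W_*-1|<r$. In the first case, (b), (d), and Step~2 show that for small $\gamma$ it is one of the three continued fixed points.

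\emph{Step 4: the band.}
Put $\delta=1/W_*$, $u=\delta I$, and $\zeta=\eta/\delta^2$, and use $\tau=\delta\varphi$ as time. By Eq.~\eqref{eq:slave}, the part of the attractor in the band lies in the box $|u-1|\le r$, $|\zeta|\le r$. On this box, Eqs.~\eqref{eq:eta} and~\eqref{eq:I} read
\[
\frac{du}{d\tau}=\delta^3\big[g_*(u^{-3}-1)+O(\delta^{1/2})\big],\qquad
\frac{d\zeta}{d\tau}=-\frac{\kappa+i\omega_c}{u}\,\zeta+O(\delta^{1/2}).
\]
The remainders are periodic in $\varphi$ and obey the same bounds in $C^1(u,\zeta)$. For small $\delta$ the box is forward invariant, and a tangent vector $(u',\zeta')$ satisfies
\[
\frac{d}{d\tau}\big(\delta^{-3}|u'|+|\zeta'|\big)
\le-\big(3g_*u^{-4}-\Omega ru^{-2}-C\delta^{1/2}\big)|u'|-\big(\kappa/u-C\delta^{1/2}\big)|\zeta'| .
\]
Both brackets are positive for small $r$ and $\delta$. The return map is thus a contraction of a convex set. It has a unique fixed point, which gives an exponentially stable LC with $u=1+O(\delta^{1/2})$. On this LC, $\dot\varphi\sim W_*$ and $h=4\sqrt2\lambda^2\omega_c\delta^{3/2}[\sin\varphi+o(1)]$. Hence $\omega\sim W_*$ and $q_1\ne0$.

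\emph{Step 5: finite $V$.}
Fix such a $\gamma$. The four invariant sets remain hyperbolic in five dimensions, where the additional exponent is $-\gamma$. By Step~1, the attractors for all $\varepsilon\ge0$ lie in one compact set. Facts (b) and (d) give (H) for small $\varepsilon>0$. They also show that (H) is open in all parameters. Since $|V|n=W$, Eq.~\eqref{eq:freq} follows. \qed

\section*{S2. An exact probability representation}

We return to the unscaled variables. The coupling is linear in $a$, and $\cL^\dagger(a^\dagger a)\le-\kappa a^\dagger a+\lambda^2N/\kappa$. The semigroup is therefore trace preserving~\cite{CF}, and
\begin{equation}
e^{t\cL^\dagger}w\le e^{-\kappa t}w+C .
\label{eq:w}
\end{equation}
It follows that steady states exist and that all of them satisfy $\langle w\rangle\le C$. We also have
\begin{equation}
\|e^{t\cL}\rho\|_w\le Ce^{-\kappa t/2}\|\rho\|_w+C\|\rho\|_1 .
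\label{eq:LY}
\end{equation}
To see this, let $-w\le O\le w$, put $O_t=e^{t\cL^\dagger}O$, and let $\Pi$ project onto $w\le e^{\kappa t}$. Equation~\eqref{eq:w} gives $\|\Pi O_t\Pi\|\le C$ and $\|w^{-1/2}(O_t-\Pi O_t\Pi)w^{-1/2}\|\le Ce^{-\kappa t/2}$. Duality gives Eq.~\eqref{eq:LY}.

For Hermitian $O$, one has $\cL^\dagger(O^2)-2O\circ\cL^\dagger O=\sum_L[L,O]^\dagger[L,O]$, where $L$ runs over $\sqrt{2\kappa}\,a$ and $\sqrt\gamma\,\sigma_i^-$. Evaluating the commutators gives
\begin{equation}
\cL^\dagger(X_\mu\circ X_\nu)=X_\mu\circ\cL^\dagger X_\nu+X_\nu\circ\cL^\dagger X_\mu+\mathsf N_{\mu\nu}(X)/N .
\label{eq:noise}
\end{equation}

The measurement defining $Y$ is as follows. The cavity has effects $|\alpha\rangle\langle\alpha|d^2\alpha/\pi$ and outcome $q+ip=2\alpha/\sqrt N$. Atom $i$ has effects $(1+\bm e\cdot\bm\sigma_i)/4$ and outcome $\bm v_i=3\bm e$, where $\bm e$ runs over the unit vectors of a regular tetrahedron. We set $Y=(q,p,N^{-1}\sum_i\bm v_i)$. The map $\Op$ is positive, unital, and injective on functions of the outcomes, and $\Op(Y)=X$. The representation of Lindblad dynamics by signed rates on such outcomes is taken from Ref.~\cite{POVM}. The noise added by the measurement is the affine matrix function $\mathsf K$ defined by $\Op(Y_\mu Y_\nu)=X_\mu\circ X_\nu+\mathsf K_{\mu\nu}(X)/N$. Its cavity block is the identity, and $\bm k\cdot\mathsf K(X)\bm k\ge0$ for real $\bm k$.

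\begin{lemma}\label{lem:calc}
\textup{(i)} $\|\Op(f)\Op(g)-\Op(fg)\|\le C\Lip(f)\Lip(g)/N$.

\textup{(ii)} For fixed $\bm k\in\mathbb R^5$, $\Op(e^{i\sqrt N\bm k\cdot Y})=e^{i\sqrt N\bm k\cdot X}e^{-\bm k\cdot\mathsf K(X)\bm k/2}+O(N^{-1/2})$ in norm.

\textup{(iii)} There is an operator $G$ with $\cL^\dagger\Op(f)=\Op(Gf)$ exactly, and
\begin{equation}
Gf=b\cdot\nabla f+\frac1N\Big(\tilde b\cdot\nabla f+\frac12\mathsf A{:}\nabla^2f\Big)+\mathrm{Rem},\qquad
\mathsf A=\mathsf N+b\cdot\nabla\mathsf K-\mathsf{JK}-\mathsf{KJ}^T .
\label{eq:G}
\end{equation}
Here $\tilde b$ is a real polynomial vector field. The remainder at $Y$ is at most $C(1+|Y|)N^{-2}$ times the largest derivative of $f$ of order one to three within distance $C/N$ of $Y$.
\end{lemma}

\begin{proof}
(i) Dilate the measurement to $L^2(\mathbb C)\otimes(\mathbb C^4)^{\otimes N}$. Then $\Op(f)=PfP$, where $P=P_c\prod_iP_i$ is a product of commuting projections. Changing one $\bm v_i$ moves $Y$ by $O(1/N)$, so $\|[f,P_i]\|\le C\Lip(f)/N$. The kernel of $P_c$ is Gaussian in modulus with width $N^{-1/2}$, so the Schur test gives $\|[f,P_c]\|\le C\Lip(f)/\sqrt N$. Since $1-P\le(1-P_c)+\sum_i(1-P_i)$, we get $\|(1-P)fP\|^2\le C\Lip(f)^2/N$. Now use $\Op(fg)-\Op(f)\Op(g)=Pf(1-P)gP$.

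(ii) Both sides are tensor products of contractions. The cavity factors agree exactly, and each pair of atomic factors agrees up to $O(N^{-3/2})$.

(iii) The four effects are a basis of the $2\times2$ matrices. Each one- or two-atom term of $\cL^\dagger$ therefore acts on the corresponding outcomes as a fixed real matrix that annihilates constants. Pair terms carry the factor $1/(N-1)$. The free cavity gives its drift plus $(2\kappa/N)(\partial_q^2+\partial_p^2)$. For the coupling, use
\[
i[X_1\sigma^x,A\otimes B]=i[X_1,A]\otimes(\sigma^x\circ B)+(X_1\circ A)\otimes i[\sigma^x,B],
\]
together with $i[X_1,\Op(f)]=-\frac2N\Op(\partial_pf)$ and $X_1\circ\Op(f)=\Op(qf-\partial_qf/N)$. This defines $G$.

Now expand $f$ in the jumps of $Y$, which are $O(1/N)$. Every function of one outcome is affine in $\bm v_i$, so the sums over atoms and pairs are polynomials in $Y$. This gives Eq.~\eqref{eq:G} and the remainder bound, with some polynomial $\mathsf A$. The leading drift is $b$, as one sees by taking $f=Y_\mu$.

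The same expansion gives, for polynomial $f$,
\[
X_\mu\circ\Op(f)=\Op\big(Y_\mu f-(\mathsf K\nabla f)_\mu/N+O(N^{-2})\big).
\]
Insert this into Eq.~\eqref{eq:noise} and use the definition of $\mathsf K$. The result is
\[
G(Y_\mu Y_\nu)-Y_\mu GY_\nu-Y_\nu GY_\mu
=\frac1N(\mathsf N+b\cdot\nabla\mathsf K-\mathsf{JK}-\mathsf{KJ}^T)_{\mu\nu}+O(N^{-2}),
\]
which identifies $\mathsf A$.
\end{proof}

The operator $G$ need not generate a Markov process. We use only that $Y$ has a nonnegative law at each time and that $\frac{d}{dt}\langle f\rangle_t=\langle Gf\rangle_t$. On functions of $(q,p)$ alone, $G$ is an Ornstein--Uhlenbeck generator with a bounded additional drift. Hence $G(1+q^2+p^2)^l\le-c(1+q^2+p^2)^l+C_l$, and all steady-state moments of $Y$ are bounded uniformly in $N$.

\section*{S3. Phase diffusion}

Let $\cC$ be any exponentially stable LC. Floquet theory gives a smooth function $d^2$ near $\cC$, comparable to $\dist(\cdot,\cC)^2$, with $b\cdot\nabla d^2\le-cd^2$. Fix a small $\delta$, and let $\chi(d^2)$ be a smooth cutoff that drops from 1 to 0 within $2\delta<d^2<3\delta$. Functions of $d^2$ are extended by constants away from the cycle.

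On $\cC$ define $c_1(\theta)=\tilde b\cdot\nabla\theta+\frac12\mathsf A{:}\nabla^2\theta$ and $c_2(\theta)=\frac12\nabla\theta\cdot\mathsf A\nabla\theta$. We define $\omega_1$ as the cycle average of $c_1$. Along the cycle $\frac{d}{dt}\nabla\theta=-\mathsf J^T\nabla\theta$, so
\[
\nabla\theta\cdot(\mathsf A-\mathsf N)\nabla\theta=\frac{d}{dt}(\nabla\theta\cdot\mathsf K\nabla\theta).
\]
The average of $c_2$ is therefore the constant $D$ of Eq.~\eqref{eq:D}.

\begin{lemma}\label{lem:phase}
Suppose that $\dist(Y,\cC)\to0$ in probability at time zero, and fix $M$. Then the same holds uniformly for $t\le MN$. For integers $k=o(\sqrt N)$,
\[
\langle\chi e^{ik\theta}\rangle_t=e^{\Lambda_k^0t}\langle\chi e^{ik\theta}\rangle_0+o(1),
\]
uniformly for $t\le MN/(1+k^2)$.
\end{lemma}

\begin{proof}
Let $\psi_0$ be a smooth nondecreasing function of $d^2$, equal to $d^2$ up to $5\delta$ and constant beyond $6\delta$. Then $G\psi_0\le-cd^2\,\mathbf 1_{d^2\le5\delta}+C/N$, so
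\begin{equation}
\int_0^{MN}\langle d^2\,\mathbf 1_{d^2\le5\delta}\rangle_t\,dt\le C .
\label{eq:int}
\end{equation}
Let $\psi_1$ rise from 0 at $d^2=\delta$ to 1 at $4\delta$, with positive slope on $[2\delta,3\delta]$. Then $G\psi_1\le-c\,\mathbf 1_{2\delta\le d^2\le3\delta}+(C/N)d^2\,\mathbf 1_{d^2\le5\delta}$. For $t\le MN$ this gives
\begin{equation}
\langle\psi_1\rangle_t+c\int_0^t\langle\mathbf 1_{2\delta\le d^2\le3\delta}\rangle_{t'}dt'
\le\langle\psi_1\rangle_0+C/N=o(1).
\label{eq:ann}
\end{equation}
Since $\delta$ can be arbitrarily small, the first claim follows.

Choose periodic $u_1,u_2$ with $\omega u_1'=\omega_1-c_1$ and $\omega u_2'=D-c_2$. Set $f=\chi e^{ik\theta}[1+(iku_1-k^2u_2)/N]$. By Eq.~\eqref{eq:G},
\[
|Gf-\Lambda_k^0f|\le C\Big(\frac{k^2}{N}d\,\mathbf 1_{d^2\le5\delta}+\frac{k^4}{N^2}+\mathbf 1_{2\delta\le d^2\le3\delta}\Big).
\]
Integrate the expectation up to $MN/(1+k^2)$. By Cauchy--Schwarz and Eqs.~\eqref{eq:int} and~\eqref{eq:ann}, the three terms contribute $O(|k|/\sqrt N)$, $O(k^2/N)$, and $o(1)$. Since $\operatorname{Re}\Lambda_k^0\le0$ and $f-\chi e^{ik\theta}=O(k^2/N)$, variation of constants completes the proof.
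\end{proof}

\section*{S4. Concentration on the limit cycle}

From here on we assume (H).

\begin{lemma}\label{lem:conc}
There is $\beta\in(0,1/2)$ with the following property. If $\rho\ge0$, $\Tr w\rho\le1$, and $T\ge N^{1-\beta}$, then $\sqrt N\dist(Y,\cC)$ is tight in $\bar\rho=T^{-1}\int_0^Te^{t\cL}\rho\,dt$.
\end{lemma}

\begin{proof}
Expectations refer to $\bar\rho$, so that $|\langle Gf\rangle|\le2\|f\|_\infty/T$. Let $\mathcal R$ be the chain-recurrent set. By Eq.~\eqref{eq:w}, $Y$ is tight. Any weak limit of its law annihilates $b\cdot\nabla f$ for $f\in C_c^\infty$ and is therefore invariant under the flow. By Poincar\'e recurrence it is supported on $\mathcal R$.

\emph{Step 1: the distance to $\mathcal R$ is $O(N^{-1/2})$.}
The smooth version of Conley's theorem~\cite{HS} gives a $C^\infty$ function $U$ with $b\cdot\nabla U<0$ outside $\mathcal R$. Cut it off far from the attractor. Then add a large multiple of a nondecreasing, eventually constant function of $|\bm s|^2+c(q^2+p^2)$, a quantity that decreases along the flow wherever it is large. We may thus assume that $\nabla U$ has compact support, that $b\cdot\nabla U\le0$ everywhere, and that the inequality is strict on $\mathcal U\setminus\mathcal R$ for a compact neighborhood $\mathcal U$ of $\mathcal R$.

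At each fixed point $e$, hyperbolicity gives a quadratic form $Q_e$, possibly indefinite, with $b\cdot\nabla Q_e(Y-e)\le-|Y-e|^2$ near $e$. Define
\[
F_e=\frac{Q_e(Y-e)}{(N^{-1}+|Y-e|^2)^\beta},\qquad F_{\cC}=\frac{d^2}{(N^{-1}+d^2)^\beta},
\]
and write $r=\dist(Y,\mathcal R)$. For small $\beta$, each of these functions satisfies $b\cdot\nabla F\le-cr^2(N^{-1}+r^2)^{-\beta}$ near its component of $\mathcal R$. Its first three derivatives are $O(1)$, $O(N^\beta)$, and $O(N^{\beta+1/2})$.

Cut these functions off inside $\mathcal U$ and sum them. Add a multiple of $U$, independent of $N$, that is large enough to dominate the cutoff terms. The resulting $F$ is bounded uniformly in $N$, and
\[
GF\le-cr^2(N^{-1}+r^2)^{-\beta}\mathbf 1_{\mathcal U}+CN^{\beta-1}.
\]
Taking expectations gives
\begin{equation}
\big\langle Nr^2(1+Nr^2)^{-\beta}\mathbf 1_{\mathcal U}\big\rangle\le C .
\label{eq:mom}
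\end{equation}
The mass outside $\mathcal U$ tends to zero, so $\sqrt Nr$ is tight.

\emph{Step 2: the fixed points carry no mass.}
Let $\pi_e$ be a vague subsequential limit of the law of $\xi=\sqrt N(Y-e)$. By Step~1 it suffices to show that $\pi_e=0$. All matrices below are evaluated at $e$. Equation~\eqref{eq:G} gives
\[
\int\big(\mathsf J\xi\cdot\nabla f+\tfrac12\mathsf A{:}\nabla^2f\big)\,d\pi_e=0,\qquad f\in C_c^\infty .
\]
By Eq.~\eqref{eq:mom}, $\pi_e$ has a finite first moment, so the identity extends to $f=e^{i\bm k\cdot\xi}$. Put $\phi(\bm k)=e^{\bm k\cdot\mathsf K\bm k/2}\int e^{i\bm k\cdot\xi}d\pi_e$. Since $\mathsf A=\mathsf N-\mathsf{JK}-\mathsf{KJ}^T$ at $e$, we obtain $\mathsf J^T\bm k\cdot\nabla\phi=\frac12(\bm k\cdot\mathsf N\bm k)\phi$. Thus
\begin{equation}
\phi(\bm k_t)=\phi(\bm k)\exp\Big(\frac12\int_0^t\bm k_{t'}\cdot\mathsf N\bm k_{t'}\,dt'\Big),\qquad\bm k_t=e^{t\mathsf J^T}\bm k .
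\label{eq:grow}
\end{equation}

We next show that $|\phi|\le1$. Let $\chi_R$ be a smooth cutoff to $|\xi|\lesssim R$. Lemma~\ref{lem:calc}(i) gives $\|(X_\mu-e_\mu)\Op(\chi_R)\|\le CR/\sqrt N$. Parts (i) and (ii) together then give
\[
|\langle e^{i\bm k\cdot\xi}\chi_R\rangle|\le e^{-\bm k\cdot\mathsf K\bm k/2}+C|\bm k|/R+o(1).
\]
Let $N\to\infty$ and then $R\to\infty$.

Finally, $\mathsf N$ is positive definite on the unstable subspace of $\mathsf J^T$. This is immediate if $z>-1$. If $z=-1$, then $e$ is the normal state, and the kernel of $\mathsf N$ is the decoupled, stable $z$ direction. For $\bm k\ne0$ in the unstable subspace, the exponential in Eq.~\eqref{eq:grow} diverges, which forces $\phi(\bm k)=0$. Letting $\bm k\to0$ gives $\pi_e(\mathbb R^5)=0$.
\end{proof}

\section*{S5. Loss of microscopic memory}

A sequence of permutation-invariant states is \emph{localized at} $\theta_N$ if $\sqrt N(Y-m(\theta_N))$ is tight. Let $\psi$ be smooth and nondecreasing, with $\psi(u)=u$ near zero and $\psi(u)=1$ for $u\ge2$. For $g=\psi(N|Y-m(\theta_N+\omega t)|^2/R^2)$, Eq.~\eqref{eq:G} gives
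\begin{equation}
(\partial_t+G)g\le Cg+C/R^2+o(1).
\label{eq:gron}
\end{equation}
By Gr\"onwall's inequality, evolution for a bounded time $t$ carries states localized at $\theta_N$ to states localized at $\theta_N+\omega t$.

Let $\varrho_m$ be the product of the coherent state with quadratures $(q,p)$ and of $\varsigma_{\bm s}^{\otimes N}$, where $\varsigma_{\bm s}=(1+\bm s\cdot\bm\sigma)/2$. The states $\varrho_{m(\theta_N)}$ are localized at $\theta_N$.

\begin{lemma}\label{lem:mix}
If $\rho_N$ and $\rho_N'$ are localized at $\theta_N$ and $\tau_N\to\infty$, then $\|e^{\tau_N\cL}(\rho_N-\rho_N')\|_1\to0$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which $\theta_N$ converges, and write $m_t=m(\theta_N+\omega t)$. The analytic functions $q(\theta)$ and $\bm s(\theta)$ have finitely many zeros. After evolving for a fixed short time, we may assume that neither vanishes at the limiting phase.

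\emph{Step 1: identities for product states.}
The map $m\mapsto\varrho_m$ extends to an entire function on $\mathbb C^5$. With $\mathsf C=1_2\oplus(1_3-\bm s\bm s^T)$, it satisfies exactly
\begin{equation}
X_\mu\circ\varrho_m=\big[m_\mu+(\mathsf C\nabla)_\mu/N\big]\varrho_m,\qquad
\cL\varrho_m=\Big(b\cdot\nabla+\frac1{2N}\mathsf B_N{:}\nabla^2\Big)\varrho_m .
\label{eq:lower}
\end{equation}
For the cavity these follow from $a^\dagger|\alpha\rangle\langle\alpha|=(\bar\alpha+\partial_\alpha)|\alpha\rangle\langle\alpha|$. For the atoms, expand each one- or two-atom term in the basis $\{\varsigma_{\bm s},\bm\sigma/2\}$. Insertions of $\bm\sigma/2$ at one site, or at two distinct sites, sum to first or second derivatives in $\bm s$. The matrix $\mathsf B_N$ is polynomial in $m$. Taking the expectation of Eq.~\eqref{eq:noise} in $\varrho_m$ identifies its limit as
\[
\mathsf B=\mathsf N+\mathsf{JC}+\mathsf{CJ}^T-b\cdot\nabla\mathsf C .
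\]
For $|\bm s|<1$ and real $\xi,\eta$, we also have, locally uniformly,
\begin{equation}
\|\varrho_{m+(\xi+i\eta)/\sqrt N}\|_1\to e^{\eta\cdot\mathsf C^{-1}\eta/2}.
\label{eq:norm}
\end{equation}
For the cavity factor, use $\|\,|\alpha\rangle\langle\alpha'|/\langle\alpha'|\alpha\rangle\|_1=e^{|\alpha-\alpha'|^2/2}$. For the atoms, the $2\times2$ identity $\|A\|_1^2=\Tr A^\dagger A+2|\det A|$ gives
\[
\|\varsigma_{\bm s+i\bm\eta}\|_1^2=1+|\bm\eta|^2+\frac{(\bm s\cdot\bm\eta)^2}{1-|\bm s|^2}+O(|\bm\eta|^4).
\]

\emph{Step 2: displaced product states merge.}
Fix $t_1$ and operators with $\|O_N\|\le1$. For $0\le t\le t_1$, set
\[
f_N(t,\xi)=\Tr\big[O_Ne^{(t_1-t)\cL}\varrho_{m_t+\xi/\sqrt N}\big].
\]
By Eqs.~\eqref{eq:lower} and~\eqref{eq:norm}, Cauchy's estimates, and the Arzel\`a--Ascoli theorem, a subsequence converges to a function $f$ that is entire in $\xi$. It obeys
\begin{equation}
\partial_tf+\mathsf J\xi\cdot\nabla f+\tfrac12\mathsf B{:}\nabla^2f=0,\qquad
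|f(t,\xi+i\eta)|\le e^{\eta\cdot\mathsf C^{-1}\eta/2},
\label{eq:pde}
\end{equation}
with coefficients evaluated along the limiting orbit. The matrix $\mathsf B$ need not be positive, so we solve this equation with a complex Gaussian.

Let $\dot{\mathsf M}=\mathsf{JM}$ with $\mathsf M(0)=1$, and let $\dot\Sigma=\mathsf J\Sigma+\Sigma\mathsf J^T+\mathsf N$ with $\Sigma(0)=\mathsf C(m_0)$. On the cycle $\mathsf N\ge c$, and the linearized flow transports $b$ to $b$. Variation of constants therefore gives both $\Sigma\ge c$ and $\Sigma\ge ct\,bb^T$. Hence there is $\epsilon\in(0,1)$, independent of $t_1$, such that
\begin{equation}
\Sigma-\epsilon\mathsf C\ge c\,(1+t\,bb^T).
\label{eq:cov}
\end{equation}
Let $Z_t=Z_t'+iZ_t''$, where $Z_t'$ and $Z_t''$ are independent centered real Gaussians with covariances $\Sigma-\epsilon\mathsf C$ and $(1-\epsilon)\mathsf C$. For real $\xi$, put $u(t)=\mathbb E f(t,\mathsf M\xi+Z_t)$. The bound in Eq.~\eqref{eq:pde} has expectation $\epsilon^{-5/2}$. Derivatives of $f$ cost only a factor $e^{C(1+|\eta|)}$, so we may differentiate under the expectation. Gaussian integration by parts, with $\mathbb EZZ^T=\Sigma-\mathsf C$, gives
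\[
\dot u=\frac12\,\mathbb E\Big[\frac{d}{dt}(\Sigma-\mathsf C)-\mathsf J(\Sigma-\mathsf C)-(\Sigma-\mathsf C)\mathsf J^T-\mathsf B\Big]{:}\nabla^2f=0 .
\]
The law of $Z_0$ is invariant under multiplication by a phase, so $u(0)=f(0,\xi)$ by the mean-value property.

Floquet stability gives $\mathsf M(t_1)\xi=O(|\xi|)\,b+O(e^{-ct_1}|\xi|)$. By Eq.~\eqref{eq:cov}, shifting $Z'_{t_1}$ by this vector changes its law by at most $C|\xi|/\sqrt{t_1}$ in total variation. Therefore
\begin{equation}
|f(0,\xi)-f(0,0)|\le C|\xi|/\sqrt{t_1}.
\end{equation}
Now let $\tilde O_N$ be any operator of norm at most one, evolved in the Heisenberg picture for a time that diverges with $N$. Then $t_1$ can be taken arbitrarily large, and for every fixed $t$,
\begin{equation}
\Tr\big[\tilde O_N(\varrho_{m_t+\xi/\sqrt N}-\varrho_{m_t})\big]\to0 .
\label{eq:flat}
\end{equation}
By Eq.~\eqref{eq:norm} and Vitali's theorem, this holds locally uniformly for complex $\xi$, together with all $\xi$ derivatives.

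\emph{Step 3: truncation of a localized state.}
We use the total-spin decomposition, as in quantum local asymptotic normality~\cite{GK}. Let $j$ be the total spin and $j-l$ its component along the Bloch vector $\bm s$ of $m_0$. Let $\tilde n$ be the photon number in the frame displaced to $m_0$.

Let $\chi_R$ cut off to $\sqrt N|Y-m_0|\lesssim R$. Conjugating $\rho_N$ by $\Op(\chi_R)$ changes it by at most $2\langle1-\chi_R\rangle^{1/2}$ in trace norm. By Lemma~\ref{lem:calc}(i), the new state has $N\langle|X-m_0|^2\rangle\le CR^2$. The squared transverse spin equals $j(j+1)-(j-l)^2$. It follows that the commuting variables $\tilde n$, $l$, and $(j-N|\bm s|/2)/\sqrt N$ are tight.

Given $\delta>0$, we may therefore replace $\rho_N$, at a trace-norm cost $\delta$, by a state $\hat\rho$ in which all three are bounded by a constant $R_\delta$. This state is an average over $j$ of boundedly many terms $|\tilde n\rangle\langle\tilde n'|\otimes E^j_{ll'}$, with coefficients of modulus at most one. Here $E^j_{ll'}$ is $|j,j-l\rangle\langle j,j-l'|$ tensored with the normalized identity on the multiplicity space.

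\emph{Step 4: replacement by a product channel.}
Let $\Phi_t=\Phi_t^{\rm cav}\otimes\phi_t^{\otimes N}$ be the evolution obtained by linearizing both interactions about $m_t$. Up to a scalar, the omitted Hamiltonian is
\[
N\lambda(X_1-q_t)(X_3-x_t)+\frac{VN^2}{8(N-1)}(X_5-z_t)^2+O(1).
\]
The fourth moments of $\sqrt N(X-m_0)$ are bounded in $\hat\rho$. Those of $\sqrt N(X-m_t)$ stay bounded under $\Phi_t$, because its dual maps a polynomial in these fluctuations to one of no higher degree with bounded coefficients. Duhamel's formula gives
\begin{equation}
\|e^{t\cL}\hat\rho-\Phi_t\hat\rho\|_1\le C_\delta\,t,\qquad0\le t\le1.
\label{eq:duh}
\end{equation}

For each $t>0$, the Choi matrix of $\phi_t$ is positive definite. Indeed, let $H_{\rm eff}=(\Delta-i\gamma/2)\sigma^+\sigma^-+\lambda q\sigma^x$. In its interaction picture, the zero- and one-jump Kraus operators are $1$ and $\sigma^-(t')$ for $0\le t'\le t$. Since $q\neq0$, the first derivative of $\sigma^-(t')$ at zero adds a $\sigma^z$ component and the second adds a $\sigma^+$ component. These operators thus span all $2\times2$ matrices. Consequently $\phi_t=(1-p_t)\phi'+p_t\Tr(\cdot)\,1/2$, with a channel $\phi'$ and $p_t>0$ independent of large $N$.

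For $U\in SU(2)$ we have $\|U\varsigma_{\bm s}\|_1=1$. Since $|\bm s|<1$, it follows that
\begin{equation}
\|\phi_t(U\varsigma_{\bm s})\|_1\le1-p_t\big(1-|\Tr U\varsigma_{\bm s}|\big)\le1-c_t\dist(U,\{\pm1\})^2 .
\label{eq:contr}
\end{equation}

\emph{Step 5: reduction to product states.}
Let $D^j_{ll'}$ be the matrix elements of the spin-$j$ representation. Schur orthogonality gives
\begin{equation}
\phi_t^{\otimes N}(E^j_{ll'})=\frac{2j+1}{P_{jl'}}\int_{SU(2)}\overline{D^j_{ll'}(U)}\;\phi_t(U\varsigma_{\bm s})^{\otimes N}\,dU ,
\label{eq:schur}
\end{equation}
where, with $p_\pm=(1\pm|\bm s|)/2$,
\[
P_{jl'}=\frac{2j+1}{N/2+j+1}\binom{N}{N/2+j}p_+^{N/2+j-l'}p_-^{N/2-j+l'} .
\]
Stirling's formula gives $P_{jl'}\ge c_\delta/\sqrt N$ in the truncated range. The prefactor in Eq.~\eqref{eq:schur} is thus $O(N^{3/2})$. It is canceled by the Jacobian of the substitution $U=\pm e^{i\bm v\cdot\bm\sigma/\sqrt N}$. By Eq.~\eqref{eq:contr}, the integrand then has trace norm at most $e^{-c|\bm v|^2}$.

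At fixed $\bm v$, the matrix $\phi_t(U\varsigma_{\bm s})$ is a scalar of modulus at most one times $\varsigma_{\bm s_t+\bm\zeta/\sqrt N}$, with bounded complex $\bm\zeta$. Likewise, $\Phi_t^{\rm cav}(|\tilde n\rangle\langle\tilde n'|)$ is a fixed finite combination of $\xi$ derivatives of the coherent state at $m_t$.

Take $\|O_N\|\le1$, and set $\tilde O_N=e^{(\tau_N-t)\cL^\dagger}O_N$ and $o_N=\Tr\tilde O_N\varrho_{m_t}$. Equation~\eqref{eq:flat} and dominated convergence in $\bm v$, which is uniform in $j$, give $\Tr[(\tilde O_N-o_N)\Phi_t\hat\rho]\to0$. The same holds for the truncation of $\rho_N'$, with the same $o_N$. By Eq.~\eqref{eq:duh},
\[
\limsup_N\big|\Tr\big[O_Ne^{\tau_N\cL}(\rho_N-\rho_N')\big]\big|\le2\delta+2C_\delta t .
\]
Let $t\to0$ and then $\delta\to0$.
\end{proof}

\section*{S6. Phase readout from the cavity}

A state concentrated near $\cC$ may contain superpositions of different phases. The next lemma removes them, and it is the reason for the assumption $q_1\ne0$. Let $\tau=\tau_N\to\infty$ be a multiple of $T_0$, and define $\rho_\theta=e^{\tau\cL}\varrho_{m(\theta)}$.

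\begin{lemma}\label{lem:read}
Let $\rho\ge0$ be permutation invariant, with $\Tr\rho\le1$ and $\sqrt N\dist(Y,\cC)$ tight. Then there are measures $\pi_N$ of mass $\Tr\rho$ such that
\[
\Big\|e^{(\tau+T_0)\cL}\rho-\int\rho_\theta\,\pi_N(d\theta)\Big\|_1\to0 .
\]
\end{lemma}

\begin{proof}
Unravel the cavity loss by homodyne detection for one period~\cite{WM}. Normalize the current so that its signal is $X_1$, and let $r\in\mathbb C$ be its integral against $e^{-i\omega t}$. The states conditioned on $r$ are permutation invariant and average to $e^{T_0\cL}\rho$.

Let $\partial$ be the real directional derivative in $r$ along $e^{-i\omega t}$. The joint generator acts on operator-valued functions of $r$ as
\[
F\mapsto\cL^\dagger F+\frac{a^\dagger\partial F+(\partial F)a}{\sqrt N}+\frac{\partial^2F}{4\kappa N}.
\]
On functions of $(Y,r)$ it becomes $G+(q-2\partial_q/N)\partial+\partial^2/(4\kappa N)$.

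Define $\Psi(t,\theta)=\int_0^te^{-i\omega t'}q(\theta-\omega t+\omega t')\,dt'$. It satisfies
\[
(\partial_t+\omega\partial_\theta)\Psi=e^{-i\omega t}q(\theta),\qquad\Psi(T_0,\theta)=T_0q_1e^{i\theta}.
\]
The leading drift of $r-\Psi(t,\theta(Y))$ is therefore $O(d)$. Hence Eq.~\eqref{eq:gron} holds for the joint generator with
\[
g=\psi\big(N[d^2+|r-\Psi(t,\theta(Y))|^2]/R^2\big).
\]
Initially $r=\Psi=0$, so both $\sqrt Nd$ and $\sqrt N|r-T_0q_1e^{i\theta(Y)}|$ are tight at time $T_0$. With $\vartheta=\arg(r/q_1)$, the variable $\sqrt N|Y-m(\vartheta)|$ is then tight under the joint law. Equivalently, some nonnegative function $\Upsilon$ increasing to infinity has $\mathbb E\,\Upsilon(\sqrt N|Y-m(\vartheta)|)\le C$.

We claim that the conditional state, evolved for a time $\tau$, approaches $\rho_\vartheta$ in probability. Otherwise, along a subsequence, the distance exceeds some $\delta$ on a set of records of mass at least $\delta$. That set contains a record whose conditional expectation of $\Upsilon$ is at most $2C/\delta$. These records define a localized sequence that contradicts Lemma~\ref{lem:mix}. Taking $\pi_N$ to be the law of $\vartheta$ completes the proof.
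\end{proof}

\section*{S7. Liouvillian spectrum and stationary correlations}

Let $T=N^{1-\beta}$, take $\tau=o(T)$, and define, for real $\varpi$ and integer $k$,
\[
\cK_\varpi=\frac1T\int_0^Te^{-i\varpi t}e^{t\cL}dt,\qquad
R_k=\int_0^{2\pi}\frac{d\theta}{2\pi}e^{-ik\theta}\rho_\theta,\qquad
O_k=\Op(\chi e^{ik\theta}).
\]
Both $\varpi$ and $k$ may depend on $N$. Errors are in trace norm unless stated otherwise.

\begin{lemma}\label{lem:rank}
Let $\rho\in\mathfrak B$ with $\|\rho\|_w\le1$, and let $k$ be an integer nearest to $\varpi/\omega$. Then $\cK_\varpi\rho=c_NR_k+o(1)$ with bounded $c_N$. If $|k|\ge c\sqrt N$, then $R_k=o(1)$. If $(1+k^2)\tau/N\to0$, then
\begin{equation}
\Tr[O_ke^{t\cL}R_k]=e^{\Lambda_k^0t}+o(1)
\label{eq:pair}
\end{equation}
uniformly for $t\le MN/(1+k^2)$, for any fixed $M$.
\end{lemma}

\begin{proof}
Write $\rho$ as a combination of four positive operators of weighted norm at most one. Write $e^{-i\varpi t}$ as a combination of four functions with values in $[0,1]$. Then $\cK_\varpi\rho$ is a combination of positive operators, each dominated by a time average covered by Lemma~\ref{lem:conc}. Lemma~\ref{lem:read} applies to each of them. Moreover,
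\begin{equation}
e^{t\cL}\cK_\varpi\rho=e^{i\varpi t}\cK_\varpi\rho+O(t/T).
\label{eq:shift}
\end{equation}
Taking $t=\tau+T_0$ gives $\cK_\varpi\rho=\int\rho_\theta\,\pi(d\theta)+o(1)$, with a complex measure $\pi$ of bounded variation.

By Lemma~\ref{lem:mix}, $e^{t\cL}\rho_\theta=\rho_{\theta+\omega t}+o(1)$, uniformly in $\theta$ and in $t\le T_0$. Equation~\eqref{eq:shift} at $t=T_0$ then gives $(e^{i\varpi T_0}-1)\cK_\varpi\rho=o(1)$. Along subsequences, either $\cK_\varpi\rho=o(1)$ and we take $c_N=0$, or $\varpi-k\omega\to0$. In the latter case, apply $T_0^{-1}\int_0^{T_0}e^{-ik\omega t}e^{t\cL}dt$. This gives the first claim with $c_N=\int e^{ik\theta}\pi(d\theta)$.

For $k\ne0$ we have $R_k=\frac12\int\frac{d\theta}{2\pi}e^{-ik\theta}(\rho_\theta-\rho_{\theta+\pi/k})$. If $|k|\ge c\sqrt N$, the two initial product states are localized at the same phase, so Lemma~\ref{lem:mix} gives $R_k=o(1)$.

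Finally, $\Tr O_k\varrho_{m(\theta)}=e^{ik\theta}+o(1)$ when $k=o(\sqrt N)$. Lemma~\ref{lem:phase} and $e^{\Lambda_k^0\tau}\to1$ give Eq.~\eqref{eq:pair}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:spec}]
\emph{Location.} Consider a sequence of eigenoperators $R$ with $\|R\|_w=1$ and eigenvalues satisfying $\operatorname{Re}\Lambda\ge-M/N$. Equation~\eqref{eq:LY} at a large fixed time gives $\|R\|_1\ge c$. Since $T=o(N)$, we have $\cK_{\operatorname{Im}\Lambda}R=(1+o(1))R$. Lemma~\ref{lem:rank} gives $R=c_NR_k+o(1)$, with $|c_N|\ge c$ and $k=o(\sqrt N)$.

The integer $k$ does not depend on $\tau$, so we may let $\tau$ diverge slowly enough that $k^2\tau/N\to0$. Pairing $e^{t\cL}R$ with $O_k$ and using Eq.~\eqref{eq:pair} gives $e^{(\Lambda-\Lambda_k^0)t}=1+o(1)$, uniformly for $t\le N/(1+k^2)$. Hence
\begin{equation}
\Lambda=\Lambda_k^0+o\big((1+k^2)/N\big).
\label{eq:loc}
\end{equation}
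Taking real parts shows that $k^2\le M/D+1$ for large $N$.

\emph{Existence.} Fix $k$, and put $\cK=e^{\tau\cL}\cK_{k\omega}$ and $\ell(\rho)=\Tr[O_k\cK_{k\omega}\rho]$. Lemma~\ref{lem:rank} gives $\cK_{k\omega}\rho=\ell(\rho)R_k+o(1)$, uniformly for $\|\rho\|_w\le1$. The error is also bounded in the weighted norm. Equation~\eqref{eq:LY} at time $\tau$ therefore gives
\[
\big\|\cK-\ell(\cdot)\,e^{\tau\cL}R_k\big\|_{\mathfrak B\to\mathfrak B}\to0 .
\]
The rank-one operator here is bounded uniformly in $N$. By Eq.~\eqref{eq:pair}, its nonzero eigenvalue $\ell(e^{\tau\cL}R_k)$ tends to 1. Its resolvent is thus uniformly bounded on the circle of radius $1/2$ about 1. For large $N$, the Riesz projection of $\cK$ for this circle has rank one, and the enclosed eigenvalue tends to 1.

The semigroup commutes with $\cK$ and preserves the range of this projection. A vector $R$ spanning the range therefore satisfies $e^{t\cL}R=e^{\Lambda_kt}R$ for some $\Lambda_k$. If $\|R\|_w=1$, then $R=\ell(R)e^{\tau\cL}R_k+o(1)$ with $|\ell(R)|\ge c$. Pairing with $O_k$ as above gives $\Lambda_k=\Lambda_k^0+o(1/N)$.

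\emph{Uniqueness and simplicity.} Any eigenoperator or generalized eigenoperator of $\cL$ with eigenvalue $\Lambda_k^0+o(1/N)$ is a generalized eigenvector of $\cK$ with eigenvalue $1+o(1)$. It lies in the one-dimensional range above. Together with Eq.~\eqref{eq:loc}, this proves that the $\Lambda_k$ are simple and that there are no other slow eigenvalues. Since a steady state exists in $\mathfrak B$, we have $\Lambda_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:corr}]
Every permutation-invariant steady state belongs to $\mathfrak B$, so it is unique by Theorem~\ref{th:spec}. Lemma~\ref{lem:conc} shows that every limit of the law of $Y$ is an invariant probability measure on $\cC$. The only such measure is uniform in $\theta$. Since $\Op(z^2)=(2S_z/N)^2+O(1/N)$, the limit in Eq.~\eqref{eq:var} follows.

To prove that this limit is positive, suppose that $z$ is constant on $\cC$. Then $(q,p,x,y)$ is a periodic solution of a linear system with constant coefficients, so its components are trigonometric polynomials. The product $2\lambda qy=\gamma(1+z)$ is a nonzero constant, which forces both $q$ and $y$ to be constant. The first two equations of Eq.~\eqref{eq:mf} then make $p$ and $x$ constant. This contradicts $\cC$ being a cycle.

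By stationarity and the Kadison--Schwarz inequality, the left side of Eq.~\eqref{eq:corr} is bounded by $\langle|f|^2\rangle_{\rm ss}^{1/2}\langle|g|^2\rangle_{\rm ss}^{1/2}$. The moment bounds of Sec.~S2 therefore allow us to take $f,g\in C_c^\infty$. With $B=\Op(g)$, write
\[
B\rho_{\rm ss}=\frac14\sum_{l=0}^3i^l\,(B+i^l)\rho_{\rm ss}(B+i^l)^\dagger .
\]
By Lemma~\ref{lem:calc}(i), the law of $Y$ in the $l$th positive operator converges to $|g+i^l|^2d\theta/2\pi$ on $\cC$. Lemma~\ref{lem:phase} applies to each of these operators and proves Eq.~\eqref{eq:corr} for $f=\chi e^{ik\theta}$. The same lemma keeps their mass near $\cC$ for $t\le MN$. A general $f$ is therefore obtained by approximating it uniformly on $\cC$ by trigonometric polynomials.
\end{proof}

\emph{Parity pairs.} Suppose (H) holds with two LCs exchanged by parity and with $q_0q_1\neq0$. Choose a parity-invariant tetrahedron, and define $\theta$, $d$, and $\chi$ near both cycles so that they are even. Lemmas~\ref{lem:phase} and~\ref{lem:conc} hold for the union of the cycles, and Lemma~\ref{lem:mix} holds for each, with the same proofs. In Lemma~\ref{lem:read}, record also the plain time integral of the current. The two records approximate $\pm T_0(q_0,q_1e^{i\theta})$, which determines both the cycle and the phase. For even $\rho$, we then replace $\rho_\theta$ by its parity average. Section~S7 applies unchanged on the even subspace of $\mathfrak B$.

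\end{document}
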